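\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\lip}{lip}
\def\longbox#1{\parbox{0.85\textwidth}{#1}}

\title{Long induced paths in $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $t\ge k+3$, every $k$-connected graph on $n$ vertices
with no subdivision of $K_{k,t}$ contains an induced path on
$\Omega(\frac{\log n}{k\log t})$ vertices. This is best possible in all
three parameters, and gives the optimal quantitative form of a theorem of
B\"ohme, Mohar, \v{S}krekovski and Stiebitz. The logarithmic bound of
Esperet, Lemoine and Maffray for 3-connected planar graphs is a special
case. When $K_{k,t}$ is excluded as a minor, we show that the optimal bound
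is $\Theta(\frac{\log (n/t)}{k\log k})$. We also obtain a logarithmic bound
when only induced subgraphs are excluded. It follows that in any class closed
under minors, topological minors or induced minors, the size of the induced
path guaranteed in large $k$-connected graphs is either bounded or at least
logarithmic. Finally, we answer a question of Esperet, Lemoine and Maffray
on $k$-trees.
\end{abstract}

\section{Introduction}

A connected graph on $n$ vertices with maximum degree less than $t$ has an
induced path of size at least $\frac{\log n}{\log t}$, and trees show that
this is the right order of magnitude. Among $k$-connected graphs, the role of
the star is played by the complete bipartite graph $K_{k,t}$, which has no
induced path on four vertices however large $t$ is. B\"ohme, Mohar,
\v{S}krekovski and Stiebitz~\cite{BMSS} proved that, up to subdivision, this
is the only obstruction: every sufficiently large $k$-connected graph contains
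a subdivision of $K_{k,t}$ or a long induced path. As noted in~\cite{GLM12},
their proof does not seem to provide an explicit bound, or an algorithm
finding the path.

Quantitative work has focused on 3-connected planar graphs, which have no
subdivision of $K_{3,3}$. Arocha and Valencia~\cite{AV} obtained a
polylogarithmic bound, and Di Giacomo, Liotta and Mchedlidze~\cite{GLM16}
improved it to $\Omega(\frac{\log n}{\log\log n})$. Esperet, Lemoine and
Maffray~\cite{ELM} then found an induced path of size
$(\frac16-o(1))\log n$, which is optimal up to the constant. The last two
proofs use Schnyder woods to extract a large induced outerplanar subgraph, so
they depend on planarity. We do not know of an earlier logarithmic bound
even for 3-connected graphs on the torus.

In a parallel line of research, going back to Galvin, Rival and
Sands~\cite{GRS}, connectivity is replaced by the assumption that the graph
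has a path of size $n$. The induced path that can be guaranteed then depends
heavily on the class. Its size is $\Theta(\frac{\log n}{\log\log n})$ in
planar graphs~\cite{DJ,ELM}, and at least $(\log n)^{c}$ when a topological
minor is excluded~\cite{DER,HR}, with an exponent that has to tend to zero as
the excluded graph grows~\cite{ELM}. In degenerate graphs and in graphs with
no large complete bipartite subgraph it is only
$(\log\log n)^{1+o(1)}$~\cite{CDR,HMST,NO}; the polylogarithmic bound
conjectured in~\cite{ELM} was disproved in~\cite{DR}.

We will show that no such loss occurs under a connectivity assumption. The
logarithmic bound holds in the full generality of~\cite{BMSS}, and we
determine how it depends on $k$ and $t$.

\begin{theorem}\label{thm:main}
Let $k,t\ge1$, and let $G$ be a $k$-connected graph on $n$ vertices with no
subdivision of $K_{k,t}$. Then $G$ contains an induced path of size greater
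than
\[
\frac{\log (n-k)}{k\log(8k^2t)}.
\]
Moreover, for $t\ge k+3$ and $\ell\ge6$, the largest number of vertices of
such a graph with no induced path of size more than $\ell$ lies between
$t^{k\ell/36}$ and $t^{5k\ell}$.
\end{theorem}

If $K_{k,t}$ is excluded as a minor and $t>k\ge2$, we prove that this largest
number is instead $t\cdot k^{\Theta(k\ell)}$ (Theorem~\ref{thm:minor}). In
particular, 3-connected graphs of Euler genus $g$ have induced paths of size
$\Omega(\log\frac{n}{g+1})$, which is optimal for every $g$. The proof takes a
few lines, and for planar graphs it improves the constant $\frac16$
of~\cite{ELM} to $1/\log27>0.21$. We also obtain a logarithmic bound for
3-connected graphs drawn with a bounded number of crossings per edge
(Theorem~\ref{thm:cross}), although these classes exclude no topological
minor.

Our method applies to hereditary classes as well. A large connected graph
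contains a large clique, a large induced star or a long induced path, and
Allred, Ding and Oporowski~\cite{ADO} proved an analogue for 2-connected
graphs. We show that for every $k$, a $k$-connected graph with no large clique
and no large \emph{induced sunflower} (a $k$-connected counterpart of the
induced star) has an induced path of size $\Omega(\log n)$
(Theorem~\ref{thm:induced}). The corresponding diagonal Ramsey number is
$2^{\Theta_k(r^2)}$. We deduce that in a class closed under minors,
topological minors or induced minors, there is no growth rate between constant
and logarithmic for $k$-connected graphs (Corollary~\ref{cor:gap}).

The examples for our bounds on minors and subdivisions are $k$-trees. It was
proved in~\cite{ELM} that a $k$-tree with a path of size $n$ has an induced
path of size about $\frac{\log n}{k\log k}$, and the authors asked for examples
in which the longest induced path gets shorter as $k$ grows. We show that the
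correct order is $\frac{\log n}{k}$ (Theorem~\ref{thm:ktree}).

\medskip

We now fix our terminology. Graphs are finite and simple, and logarithms are
binary. As in~\cite{ELM}, we measure a path by its \emph{size} (number of
vertices) or by its \emph{length} (number of edges). We write $\lip(G)$ for the
largest size of an induced path of $G$. Two disjoint sets of vertices are
\emph{anticomplete} if no edge joins them.

A \emph{base} is a sequence $X=(x_1,\dots,x_k)$ of distinct vertices. A
\emph{fan} with base $X$ and \emph{center} $v\notin X$ is a sequence
$F=(P_1,\dots,P_k)$, where $P_i$ is a path from $x_i$ to $v$ and any two of
the paths have only $v$ in common. The \emph{length} of $F$ is its number of
edges, and its \emph{petal} is the connected set $V(F)\setminus X$. A
\emph{$(k,t)$-sunflower} is a set of $t$ fans with the same base of $k$
vertices and with pairwise disjoint petals. Thus a graph contains a
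$(k,t)$-sunflower if and only if it contains a subdivision of $K_{k,t}$.

Connectivity will only be used through Menger's theorem, which provides a fan
for any base and center. In a fan of minimum length no path has a chord, so we
have:
\begin{equation}\label{eq:menger}
\longbox{If $G$ is $k$-connected and $X$ is a base of $k$ vertices, then every
vertex outside $X$ is the center of a fan with base $X$ whose paths all have
size at most $\lip(G)$.}
\end{equation}

\section{Induced paths in $k$-trees}

A graph is a \emph{$k$-tree} if its vertices can be ordered so that the first
$k$ form a clique and, for each later vertex $v$, the set $K(v)$ of earlier
neighbors of $v$ is a clique of size $k$. A $k$-tree with more than $k$
vertices is $k$-connected.

We begin with a family of $k$-trees that will be used throughout the paper.
Let $k,a,b,D\ge1$, and set
\[
m=\lceil k/2\rceil,\qquad c=k-m+1=\lfloor k/2\rfloor+1 .
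\]
The graph $G_k(a,b,D)$ is built in $D$ rounds. We start with an ordered clique
$K_0$ on $k$ vertices, which is the only \emph{active} clique of round $0$. In
round $d\ge1$, for each active clique $K=(y_1,\dots,y_k)$ of round $d-1$, we add
$b$ new vertices (or $a$ new vertices, if $d=1$) with neighborhood $K$. These
vertices have \emph{depth} $d$, and if $d\ge2$ their \emph{parent} is $y_k$.
Each new vertex $v$ gives $c$ active cliques of round $d$, obtained from
$(y_1,\dots,y_k,v)$ by deleting one of $y_1,\dots,y_c$.

Different active cliques have different vertex sets, since an active clique
other than $K_0$ is determined by its deepest vertex $v$ and by the vertex
deleted from $K(v)$. Also, the last $m-1$ entries of $K$ are never deleted.
By induction on the depth, this gives:
\begin{equation}\label{eq:anc}
\longbox{Let $v\notin K_0$. Every vertex of $K(v)\setminus K_0$ is an ancestor
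of $v$, and $v$ is adjacent to all its ancestors whose depth differs from its
own by at most $m$.}
\end{equation}

\begin{lemma}\label{lem:example}
The graph $G=G_k(a,b,D)$ has the following properties:
\begin{itemize}
\item[(i)] $G$ is a $k$-connected $k$-tree with at least $a(bc)^{D-1}$
vertices.
\item[(ii)] $\lip(G)\le 4\lceil D/(m+1)\rceil+2$.
\item[(iii)] If $t>\max(k,a,b+1)$, then $G$ has no subdivision of $K_{k,t}$.
If in addition $b=1$, then $G$ has no $K_{k,t}$ minor.
\end{itemize}
\end{lemma}

\begin{proof}
Property (i) is clear, as there are $a(bc)^{D-1}$ vertices of depth $D$.

To prove (ii), order the vertices by time of creation and let $Q$ be an induced
path. The earlier neighbors of any vertex form a clique, so no vertex of $Q$
has two earlier neighbors on $Q$. Hence the creation times first decrease and
then increase along $Q$. At most two vertices of $Q$ are in $K_0$, and
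by~\eqref{eq:anc} the others are covered by two subpaths $q_1,q_2,\dots$ in
which each vertex is an ancestor of the next. Since $q_j$ and $q_{j+2}$ are not
adjacent, their depths differ by at least $m+1$. Each of the two subpaths thus
has size at most $2\lceil D/(m+1)\rceil$.

To prove (iii), let $\mathcal T$ be the graph whose nodes are the cliques of
size $k$ or $k+1$ in $G$, two nodes being adjacent if one contains the other.
Adding a vertex $v$ to $G$ attaches the node $K(v)\cup\{v\}$ to the node $K(v)$,
and attaches $k$ new leaves to $K(v)\cup\{v\}$. It follows that $\mathcal T$ is
a tree, that $K_0$ has degree $a$, and that any other $k$-clique has degree at
most $b+1$. It also follows that the nodes meeting a connected set
$B\subseteq V(G)$ form a subtree $\mathcal T_B$, and that
$\mathcal T_B$ and $\mathcal T_{C}$ intersect whenever an edge joins $B$ and
$C$.

Suppose that $B_1,\dots,B_k$ and $C_1,\dots,C_t$ are the branch sets of a
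$K_{k,t}$ minor. If two subtrees $\mathcal T_{B_i}$ and $\mathcal T_{B_{i'}}$
were disjoint, an edge of $\mathcal T$ separating them would lie in every
$\mathcal T_{C_j}$. One end of this edge would be a $k$-clique meeting $t>k$
disjoint sets, which is impossible. By the Helly property of subtrees, for
each $j$ some node $\beta_j$ therefore meets all of $B_1,\dots,B_k,C_j$. It
consists of one vertex from each of these sets, so $\beta_1,\dots,\beta_t$ are
distinct.

If the minor comes from a $(k,t)$-sunflower with base $X$, we can take
$B_i=\{x_i\}$. Then $X$ is a $k$-clique adjacent in $\mathcal T$ to every
$\beta_j$, contradicting $t>\max(a,b+1)$.

Now assume that $b=1$, and consider the subtree
$\mathcal S=\bigcap_i\mathcal T_{B_i}$. A $(k+1)$-clique meeting all the sets
$B_i$ has at most two $k$-subsets that do so, and $\beta_j$ has exactly one.
So each $\beta_j$ is a leaf of $\mathcal S$, while all nodes other than $K_0$
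have degree at most $2$ in $\mathcal S$. Hence $t\le\max(a,2)$, a
contradiction.
\end{proof}

We record the choice of $D$ that we will need. For $\ell\ge6$, let
$h=\lfloor(\ell-2)/4\rfloor$ and $D_\ell=(m+1)h$. Since $\ell\le4h+5\le9h$, we
have
\begin{equation}\label{eq:depth}
\lip(G_k(a,b,D_\ell))\le\ell
\qquad\text{and}\qquad D_\ell-1\ge mh\ge k\ell/18 .
\end{equation}

In the next proof, the partition of a branch into $k$ induced paths is taken
from~\cite{ELM}. The factor $\log k$ is saved by estimating the size of the
branch with the usual inequality between paths and tree-depth~\cite{NO}.

\begin{theorem}\label{thm:ktree}
Let $k,n\ge2$. Every $k$-tree with a path of size $n$ contains an induced path
of size at least $\frac{\log(n+1)}{k}$. Some $k$-tree with a path of size $n$
has no induced path of size more than $\frac{8\log n}{k}+6$.
\end{theorem}

\begin{proof}
Order the vertices of the $k$-tree as in the definition, and let the parent of
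each vertex but the first be its latest earlier neighbor. This defines a rooted
tree. The other earlier neighbors of a vertex are adjacent to its parent, so by
induction all its earlier neighbors are ancestors. Any path of the $k$-tree
thus has a vertex that is an ancestor of all its other vertices, and deleting
this vertex leaves at most two paths. Consequently $n\le2^h-1$, where $h$ is
the size of a longest branch $y_1,\dots,y_h$ starting at the root.

We may assume that $h>k$. Then $y_1,\dots,y_k$ are the first $k$ vertices of
the ordering, and they form $K(y_{k+1})$. For $k<i<h$, the set $K(y_{i+1})$ is
obtained from $K(y_i)$ by replacing one vertex $z_i$ with $y_i$. Start with the
$k$ one-vertex paths $y_1,\dots,y_k$. For $i=k+1,\dots,h$, append $y_i$ to the
path ending in $z_i$ (or to any path, if $i=h$). When $y_i$ is appended, the
last vertices of the paths are exactly its earlier neighbors, so the paths stay
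induced. One of them has size at least $h/k\ge\frac{\log(n+1)}{k}$.

For the second statement, consider $G_k(1,1,D)$ with $D=\lceil\log n\rceil$. We
claim that for $0\le j\le D$, any two vertices $x,y$ of an active clique $K$ of
round $D-j$ are joined by a path with $2^j-1$ internal vertices, each of which
is the vertex added on $K$ or one of its descendants. For $j=0$ we take the
edge $xy$. For $j\ge1$, let $v$ be the vertex added on $K$. As $c\ge2$, the
first $c$ entries of $K$ include distinct vertices $z\ne x$ and $z'\ne y$. We
apply the induction hypothesis to $x,v$ in $(K\setminus\{z\})\cup\{v\}$ and to
$v,y$ in $(K\setminus\{z'\})\cup\{v\}$, and concatenate the two paths. This
proves the claim, so the graph has a path of size $2^D+1>n$. By
Lemma~\ref{lem:example}~(ii), its induced paths have size at most
$\frac{4(D-1)}{m+1}+6\le\frac{8\log n}{k}+6$.
\end{proof}

\section{Induced paths in graphs with no $K_{k,t}$ minor}

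For minors it is enough to color the vertices at random, in the spirit of
color-coding~\cite{AYZ}.

\begin{theorem}\label{thm:minor}
Let $k\ge2$, let $G$ be a $k$-connected graph on $n$ vertices with no $K_{k,t}$
minor, and let $\ell=\lip(G)$. Then $n\le t\,\ell\,k^{k\ell}$. In particular,
$G$ contains an induced path of size at least $\frac{\log(n/t)}{2k\log k}$.
\end{theorem}

\begin{proof}
Fix a base $X=(x_1,\dots,x_k)$, and for each $v\notin X$ a fan $F_v$ as
in~\eqref{eq:menger}. The paths of $F_v$ have at most $M=k(\ell-2)$ internal
vertices in total. Let $\varepsilon=\frac1{M+1}$. Give color $i$ to $x_i$, and
color the other vertices independently, using color $0$ with probability
$\varepsilon$ and each of the colors $1,\dots,k$ with probability
$\frac{1-\varepsilon}{k}$.

Call $v\notin X$ \emph{good} if it has color $0$ and, for each $i$, all internal
vertices of the $i$-th path of $F_v$ have color $i$. This has probability at
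least
\[
\varepsilon\Big(\frac{1-\varepsilon}{k}\Big)^{M}\ge\frac1{e(M+1)k^M}
\ge\frac1{ek\ell\,k^M}.
\]
Let $B_i$ be the component containing $x_i$ in the subgraph induced by color
$i$. The sets $B_1,\dots,B_k$ are disjoint and connected, and a good vertex lies
outside them and has a neighbor in each. So there are never more than $t-1$
good vertices. Taking expectations gives $n-k\le(t-1)ek\ell\,k^M$, and hence
$n\le t\,ek\ell\,k^M\le t\,\ell\,k^{k\ell}$, because $ek\le k^{2k}$. The last
statement follows from $\ell\le k^{k\ell}$.
\end{proof}

This is optimal up to the constant in the exponent. Let $t>k\ge2$ and
$\ell\ge6$. By Lemma~\ref{lem:example} and~\eqref{eq:depth}, the $k$-connected
graph $G_k(t-1,1,D_\ell)$ has no $K_{k,t}$ minor and no induced path of size
more than $\ell$. As $c\ge\sqrt k$, it has at least $(t-1)k^{k\ell/36}$
vertices.

By Euler's formula, a graph of Euler genus at most $g$ has no $K_{3,2g+3}$
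minor. Theorem~\ref{thm:minor} therefore implies the following.

\begin{corollary}\label{cor:genus}
If $G$ is a $3$-connected graph on $n$ vertices with Euler genus at most $g$,
then $G$ contains an induced path of size at least
$(\frac{1}{\log27}-o(1))\log\frac{n}{2g+3}$, where the $o(1)$ term tends to $0$
as $\frac{n}{2g+3}$ grows.
\end{corollary}

The dependence on $g$ is also optimal. The graph $G_3(1,1,D)$ is planar, since
each new vertex can be placed in a face. We obtain $G_3(a,1,D)$ from $a$
disjoint copies of it by $3(a-1)$ vertex identifications, each of which needs at
most one handle. For $a=\lfloor g/6\rfloor+1$ this is a 3-connected graph of
Euler genus at most $g$, with at least $(g+1)2^D/12$ vertices, whose induced
paths have size $O(D)$.

\section{Induced paths in graphs with no subdivision of $K_{k,t}$}

For subdivisions, we need a sunflower lemma for fans. As in the lemma of
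Erd\H{o}s and Rado~\cite{ER}, either some vertex lies on many fans and we use
induction, or there are many disjoint fans. Applied to the vertex sets of fans
of length $L$, the Erd\H{o}s--Rado lemma gives a bound of the form $L^{O(L)}$,
which costs a factor of $\log\log n$. We avoid this loss by moving the base. If
many fans reach the same vertex after $d$ steps, this vertex replaces a vertex
of the base and all these fans lose $d$ edges at once. The resulting saving is
exponential in $d$, while only $kd$ vertices of a petal are reached in at most
$d$ steps.

For later use, the lemma will also control the edges and the crossings between
the fans. Given a fan $F=(P_1,\dots,P_k)$, let $F(i,d)$ be the vertex at
distance $d$ from $x_i$ along $P_i$, when it exists. The edge of $P_i$ joining
$F(i,d-1)$ and $F(i,d)$ has \emph{rank} $d$. The \emph{rank} of a vertex $w$ of
the petal is the least $d$ such that $w=F(i,d)$ for some $i$. At most $kd$
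edges of $F$, and at most $kd$ vertices of its petal, have rank at most $d$.

Suppose that we are given a symmetric relation on the edges of $G$, called
\emph{crossing} (it may be empty). A sunflower is \emph{clean} if:
\begin{itemize}
\item whenever an edge of $G$ joins two different petals, both its ends have
rank $1$ in their respective fans; and
\item no edge of one fan crosses an edge of another.
\end{itemize}

\begin{lemma}\label{lem:sun}
Let $k,T\ge1$ and $p\ge0$ be integers, and let $A=8k^2(p+1)T$. Suppose that each
edge of $G$ crosses at most $p$ edges, and that $G$ has no clean
$(k,T)$-sunflower. Then for every base $X$ of $k$ vertices and every integer
$L\ge0$, fewer than $A^L$ vertices are centers of fans with base $X$ and length
at most $L$.
\end{lemma}

\begin{proof}
We use induction on $L$, for all bases simultaneously. There is no fan of length
$0$, so let $L\ge1$. Suppose for a contradiction that there is a family
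$\mathcal F$ of at least $A^L$ fans with base $X$, length at most $L$, and
distinct centers. Let $1\le i\le k$ and $w\notin X$, and let $X'$ be the base
obtained from $X$ by replacing $x_i$ with $w$. We claim that:
\begin{equation}\label{eq:hit}
\longbox{For $d\ge1$, at most $A^{L-d}$ fans $F\in\mathcal F$ satisfy
$F(i,d)=w$.}
\end{equation}
There is no such fan if $d>L$, so assume that $d\le L$. At most one of these
fans has center $w$. In each of the others, deleting the first $d$ vertices of
the $i$-th path leaves a fan with base $X'$, the same center, and length at most
$L-d$. By induction there are at most $A^{L-d}-1$ of them, which
proves~\eqref{eq:hit}. Next, we claim that:
\begin{equation}\label{eq:near}
\longbox{For $d\ge2$, at most $A^{L-d+1}$ fans $F\in\mathcal F$ are such that
$w\notin V(F)$ and $w$ is adjacent to $F(i,d)$.}
\end{equation}
Again we may assume that $d\le L$. In such a fan, replace the first $d$ edges of
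the $i$-th path with the edge from $w$ to $F(i,d)$. Since $w\notin V(F)$, the
result is a fan with base $X'$ and the same center. Its length is at most
$L-d+1<L$, so~\eqref{eq:near} follows by induction.

\medskip

For $F,F'\in\mathcal F$, say that $F$ \emph{obstructs} $F'$ if, for some $i$ and
some $d\ge1$, the vertex $F'(i,d)$ exists and one of the following holds:
\begin{itemize}
\item[(a)] $F'(i,d)$ is in the petal of $F$ and has rank at most $d$ in $F$;
\item[(b)] $d\ge2$, and $F'(i,d)$ has a neighbor outside $V(F')$ that is in the
petal of $F$ and has rank at most $d$ in $F$;
\item[(c)] $F'(i,d)$ is an end of an edge that crosses an edge of $F$ of rank at
most $d$.
\end{itemize}
Fix $F$, $i$ and $d$. By~\eqref{eq:hit}, at most $kdA^{L-d}$ fans $F'$ satisfy
(a), and at most $2pkdA^{L-d}$ satisfy (c). By~\eqref{eq:near}, at most
$kdA^{L-d+1}$ satisfy (b). Since $A\ge8$, we have
$\sum_{d\ge1}dA^{-d}=\frac{A}{(A-1)^2}\le\frac4{3A}$. Summing over $i$ and $d$,
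the number of fans obstructed by $F$ is thus at most
\[
k^2A^L\Big((1+2p)\sum_{d\ge1}dA^{-d}+\sum_{d\ge1}(d+1)A^{-d}\Big)
\le k^2A^L(3+2p)\frac{4}{3A}\le\frac{A^L}{2T}.
\]

Join two distinct fans of $\mathcal F$ when one obstructs the other. Every fan
obstructs itself, so this graph has average degree at most $A^L/T-2$. By
Tur\'an's theorem it has a stable set $\mathcal S$ of size $T$. We show that
$\mathcal S$ is a clean sunflower. Let $F$ and $F'$ be distinct fans of
$\mathcal S$.

Suppose that their petals share a vertex. By symmetry, we may assume that its
rank in $F$ is at most its rank $d$ in $F'$. Then (a) holds, which is
impossible. So the petals are disjoint.

Now let $ww'$ be an edge with $w$ in the petal of $F$ and $w'$ in the petal of
$F'$. We may assume that the rank of $w$ is at most the rank $d$ of $w'$. We
have $w\notin V(F')$, so (b) would hold if $d\ge2$. Hence both ranks are $1$.

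Finally, suppose that an edge $e$ of $F$ crosses an edge $e'$ of $F'$. We may
assume that the rank of $e$ is at most the rank $d$ of $e'$. One end of $e'$ is
of the form $F'(i,d)$, so (c) holds, which is impossible.

Thus $\mathcal S$ is a clean $(k,T)$-sunflower, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\lip(G)\le\ell$, and fix a base $X$. By~\eqref{eq:menger}, each of
the $n-k$ vertices outside $X$ is the center of a fan with base $X$ and length
at most $k(\ell-1)$. Since $G$ has no $(k,t)$-sunflower, Lemma~\ref{lem:sun}
with $T=t$ and $p=0$ gives
\[
n-k<(8k^2t)^{k(\ell-1)}.
\]
Taking $\ell=\lip(G)$ proves the first statement. If $t\ge k+3$, then
$8k^2t\le t^5$, and we get $n\le t^{5k\ell}$.

For the lower bound, let $t\ge k+3$ and $\ell\ge6$. By Lemma~\ref{lem:example}
and~\eqref{eq:depth}, the $k$-connected graph $G_k(t-1,t-2,D_\ell)$ has no
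subdivision of $K_{k,t}$ and no induced path of size more than $\ell$. It has at
least $(t-2)^{k\ell/18}\ge t^{k\ell/36}$ vertices.
\end{proof}

Every graph has a subdivision that can be drawn in the plane with at most one
crossing per edge. Theorem~\ref{thm:main} therefore says nothing about graphs
with such drawings, but Lemma~\ref{lem:sun} still applies to them.

\begin{theorem}\label{thm:cross}
Let $G$ be a $3$-connected graph on $n$ vertices, drawn on a surface of Euler
genus $g$ so that each edge crosses at most $p$ edges. Then $G$ contains an
induced path of size greater than
\[
\frac{\log(n-3)}{3\log\big(72(p+1)(2g+3)\big)}.
\]
\end{theorem}

\begin{proof}
Let $T=2g+3$, and suppose that $G$ has a clean $(3,T)$-sunflower. Keep only the
drawings of its fans, and turn each crossing point into a new vertex. Each new
vertex lies on edges of a single fan, and we add it to the petal of that fan.
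The enlarged petals are disjoint and connected, and each contains a neighbor of
every base vertex. We obtain a $K_{3,2g+3}$ minor in a graph embedded in the
surface, which is impossible. The bound now follows from~\eqref{eq:menger} and
Lemma~\ref{lem:sun}, as in the previous proof.
\end{proof}

\section{Induced paths in hereditary classes}

We call a sunflower \emph{induced} if its petals are pairwise anticomplete.
Additional edges are allowed inside the base, inside a petal, and between the
base and a petal. An induced copy of $K_{k,t}$ is an induced $(k,t)$-sunflower.
A graph has an induced $(1,t)$-sunflower if and only if it has an induced
$K_{1,t}$. By taking a shortest path through each petal, an induced
$(2,t)$-sunflower yields an induced subdivision of $K_{2,t}$, possibly with an
extra edge between the two base vertices. These are the graphs that appear
in~\cite{ADO}.

Let $R(s,t)$ be the least integer such that every graph with this many vertices
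has a clique of size $s$ or a stable set of size $t$. Recall that
$R(s,t)\le\binom{s+t-2}{t-1}\le s^{t-1}$, and that $R(s,t)\ge\max(s,t)$ for
$s,t\ge2$. The next lemma is proved by counting stable sets in neighborhoods, as
in the study of induced Tur\'an numbers~\cite{LTTZ}.

\begin{lemma}\label{lem:ramsey}
Let $k\ge1$ and $s,t\ge2$, and let $T=2R(s,t)(6kts^{k-1})^k$. Let $G$ be a graph
with no clique of size $s$ and no induced $K_{k,t}$. Then among any $T$ disjoint
sets of at most $k$ vertices of $G$, some $t$ are pairwise anticomplete.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_T$ be such sets, let $W$ be their union, and suppose that the
conclusion fails. Call $W_j$ \emph{light} if it has an edge to fewer than
$\frac{T}{2t}$ of the other sets, and note that $\frac{T}{2t}$ is an integer. If
at least $T/2$ sets were light, we could greedily choose $t$ pairwise
anticomplete ones. So at least $T/2$ sets are not light, and each of them
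contains a vertex with at least $d=\frac{T}{2kt}$ neighbors in $W$.

Let $\rho=R(s,k)$, so that $k\le\rho\le s^{k-1}\le d$. Any $\rho$ vertices
contain a stable set of size $k$. By double counting, any $d$ vertices therefore
contain at least $\binom dk/\binom\rho k\ge(d/\rho)^k$ stable sets of size $k$.
On the other hand, $W$ has at most $(kT)^k/k!\le(3T)^k$ subsets of size $k$.
Hence some stable set of size $k$ has at least
\[
\frac T2\Big(\frac{d}{3T\rho}\Big)^k=\frac{T}{2(6kt\rho)^k}\ge R(s,t)
\]
common neighbors. These include a stable set of size $t$, so $G$ has an induced
$K_{k,t}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:induced}
Let $k\ge1$ and $s,t\ge2$. Let $G$ be a $k$-connected graph on $n$ vertices with
no clique of size $s$ and no induced $(k,t)$-sunflower. Then $G$ contains an
induced path of size greater than
\[
\frac{\log n}{9k^3\log R(s,t)}.
\]
\end{theorem}

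\begin{proof}
Let $T$ be as in Lemma~\ref{lem:ramsey}, and take the crossing relation to be
empty. Suppose that $G$ has a clean $(k,T)$-sunflower, and let $W_j$ be the set
of vertices of rank $1$ in its $j$-th petal. As $G$ has no induced $K_{k,t}$,
some $t$ of the sets $W_j$ are pairwise anticomplete. Since the sunflower is
clean, the corresponding petals are pairwise anticomplete, which contradicts our
assumption.

So Lemma~\ref{lem:sun} applies with $A=8k^2T$. Write $R=R(s,t)$ and
$\ell=\lip(G)$. Using $R\ge\max(s,t)\ge2$ and $16k^2(6k)^k\le2^{7k^2}$, we get
\[
A\le16k^2(6k)^kR^{k^2+1}\le R^{9k^2}.
\]
By~\eqref{eq:menger}, it follows that $n<k+A^{k(\ell-1)}\le R^{9k^3\ell}$.
\end{proof}

Since $R(r,r)\le4^r$, we obtain a Ramsey theorem for $k$-connected graphs.

\begin{corollary}\label{cor:diag}
For $r\ge2$, every $k$-connected graph with at least $2^{18k^3r^2}$ vertices
contains a clique of size $r$, an induced path of size $r$, or an induced
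$(k,r)$-sunflower.
\end{corollary}

For each fixed $k$, the exponent $r^2$ is optimal. Let $r$ be large and
$q=\lfloor r/5\rfloor$. By a theorem of Erd\H{o}s~\cite{Erd}, some graph
$\Gamma$ on $\lfloor2^{q/2}\rfloor$ vertices has no clique and no stable set of
size $q$. Take the complete rooted tree of depth $q$ in which every internal node
has $|V(\Gamma)|$ children, and place a copy of $\Gamma$ on the children of each
internal node. Call this graph $H$, and let $G$ be obtained from $H$ by adding
$k-1$ universal vertices. Then $G$ is $k$-connected, it has $2^{\Omega(r^2)}$
vertices, and its cliques have size at most $q+k-1<r$.

In an induced $(k,r)$-sunflower of $G$, no petal could contain a universal
vertex, and some base vertex would lie in $H$. This would give an induced
$K_{1,r}$ in $H$. But the neighbors of a vertex of $H$ are its parent, some of
its siblings and its children, so they contain no stable set of size $2q$.

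Finally, an induced path $Q$ of $G$ with more than three vertices lies in $H$.
Each vertex of $H$ separates its proper descendants from the rest of $H$. Hence
the vertices of $Q$ of minimum depth are siblings and form a subpath, which has
size less than $2q$. On either side of this subpath, each step of $Q$ goes from a
vertex to one of its children, since a step to a sibling would create a chord. So
$Q$ has size at most $4q<r$.

\medskip

We can now prove the dichotomy announced in the introduction. An \emph{induced
minor} of a graph is obtained by deleting vertices and contracting edges.

\begin{corollary}\label{cor:gap}
Let $k\ge1$, and let $\mathcal C$ be a class of graphs closed under minors, under
topological minors, or under induced minors. Then one of the following holds:
\begin{itemize}
\item[(i)] $\mathcal C$ contains arbitrarily large $k$-connected graphs with no
induced path of size more than $\max(k,3)$.
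\item[(ii)] There is a constant $\gamma>0$ such that every $k$-connected graph of
$\mathcal C$ on $n$ vertices contains an induced path of size at least
$\gamma\log n$.
\end{itemize}
\end{corollary}

\begin{proof}
Assume first that $\mathcal C$ is closed under topological minors, which covers
the minor-closed case. If $K_{k,t}\in\mathcal C$ for all $t$, then (i) holds.
Otherwise (ii) follows from Theorem~\ref{thm:main}.

Assume now that $\mathcal C$ is closed under induced minors. If it contains all
complete graphs, then (i) holds. Suppose that for every $t\ge k$, some graph of
$\mathcal C$ has an induced $(k,t)$-sunflower. Delete the vertices outside the
sunflower and contract each petal. The resulting graph is $K_{k,t}$, possibly
with some edges added on the side of size $k$. It is $k$-connected and its
induced paths have size at most $\max(k,3)$, so (i) holds again. In the
remaining case, (ii) follows from Theorem~\ref{thm:induced}.
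\end{proof}

\section{Conclusion}

In our proofs for $k$-connected graphs the base $X$ was arbitrary, and the only
induced paths we used were the paths of one minimum-length fan for each center.
It follows that in Theorems~\ref{thm:main}, \ref{thm:minor}, \ref{thm:cross}
and~\ref{thm:induced}, all but at most $k-1$ vertices are ends of induced paths
of the stated size. Such a path can also be found in polynomial time, by
computing one minimum-cost flow for each center.

Our bounds for minors and subdivisions are optimal only up to absolute constant
factors, and we have not determined the best constant even for 3-connected planar
graphs. We also do not know the correct dependence on $k$ in
Theorem~\ref{thm:induced}. Finally, Corollary~\ref{cor:gap} does not say which
growth rates above $\log n$ can occur. The first cases to consider seem to be
4-connected and 5-connected planar graphs.

\end{document}
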